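\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\Pb}{\mathbf P}
\newcommand{\Eb}{\mathbf E}
\newcommand{\core}{\mathcal C}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Arcsine law and physical measures for analytic skew products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakamura, Nakano, Toyokawa and Yano proved the generalized arcsine law for random iterations of two interval maps that are linear near the endpoints. We show that for real-analytic interval diffeomorphisms, driven by random noise or by a hyperbolic system that dominates them, this law is the only way in which typical time averages can diverge. With no genericity assumption, almost every orbit either is generic for one of finitely many ergodic measures, or lies in one of finitely many strips where the empirical measures diverge almost surely and obey Lamperti's generalized arcsine law. These strips are characterized by a crossing condition and an explicit index $\alpha$, and every $\alpha\in[0,1]$ occurs. As a consequence, the empirical measures of every such skew product, with interval or circle fibers, converge in distribution. This is false for $C^\infty$ maps.
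\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the place of the generalized arcsine law among the possible statistical behaviors of driven interval maps. The law goes back to Lamperti \cite{La58}. Thaler \cite{Th} found it in interval maps with two indifferent fixed points of the same order: the fraction of time spent near one of them does not settle down to a constant, but has a limit distribution. The abstract theory was developed in \cite{TZ,SY}, and the consequences for time averages in \cite{ATZ,CMT}.

A similar intermittency appears when interval maps are chosen at random, or by a chaotic signal, and the endpoints are indifferent only on average. Heagy, Platt and Hammel \cite{HPH} asked for a common understanding of the two kinds of driving. Gharaei and Homburg \cite{GH} proved on-off intermittency for random diffeomorphisms, and Homburg and Rabodonandrianandraina \cite{HR} proved it for small perturbations of chaotically driven M\"obius maps. Hata and Yano \cite{HY} obtained the arcsine law for a pair of piecewise linear maps. Nakamura, Nakano, Toyokawa and Yano \cite{NNTY} extended it to pairs that are linear near the endpoints and whose core dynamics has a metrically transitive invariant measure, and they left the nonlinear case open. Barrientos and Chavez \cite{BC} derived divergence of time averages from a weak arcsine law. They verified that law for systems that reduce to a random walk or a skew translation, and so proved a conjecture of Bonifant and Milnor \cite{BM}. The partially hyperbolic example of Crovisier, Yang and Zhang \cite{CYZ} is of the same kind.

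The opposite behavior is the one that Palis \cite{Pa} conjectured to be typical: finitely many physical measures describe almost every orbit. For skew products with one-dimensional fibers it is known for Kan's example \cite{Kan}, for generic step skew products \cite{KV}, and under accessibility or contraction hypotheses \cite{VY,BMNNT}. For all partially hyperbolic skew products with circle fibers, Costa and Poletti \cite{CP} recently proved the weaker property of low emergence.

In the present paper we prove that, for analytic fiber maps, these two behaviors are the only ones, and we give a criterion that decides between them. No linearity, smallness or genericity is required, and no invariant measure is assumed to exist.

\subsection{Main result: a dichotomy for time averages}

Let $(\Omega,\sigma)$ be a topologically mixing two-sided subshift of finite type, given by a transition matrix, with the metric $\dist(\omega,\omega')=\theta^{\min\{|i|:\,\omega_i\ne\omega_i'\}}$, $0<\theta<1$. Let $\PP$ be the Gibbs measure of a H\"older potential. We write $\omega=(\xi,\zeta)$, where $\xi=(\omega_i)_{i<0}$ is the \emph{past} and $\zeta=(\omega_i)_{i\ge0}$ is the \emph{future}, and we denote by $\PP^+$ the law of $\zeta$. A probability $m$ on $\Omega$ is \emph{admissible} if the conditional law of the future given the past is almost surely absolutely continuous with respect to $\PP^+$. For instance, $\PP$ is admissible.

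Consider the skew product
\[
F(\omega,y)=(\sigma\omega,f_\omega(y))\quad\text{on }\Omega\times[0,1],\qquad f^{(n)}_\omega=f_{\sigma^{n-1}\omega}\circ\cdots\circ f_\omega ,
\]
under the following conditions.
\begin{itemize}
\item[(A1)] Each $f_\omega$ is an orientation preserving real-analytic diffeomorphism of $[0,1]$, and $\omega\mapsto f_\omega$ is Lipschitz in the $C^r$ norm for every $r$.
\item[(A2)] $\sup_{\omega,y} f'_\omega(y)<\theta^{-1}$, and either $f_\omega$ does not depend on the past or $\inf_{\omega,y} f'_\omega(y)>\theta$.
\item[(A3)] There are $p\in\Omega$ and $n\ge1$ with $\sigma^np=p$ and $f_p^{(n)}\ne\mathrm{id}$.
\end{itemize}
Condition (A2) is partial hyperbolicity. Condition (A3) excludes only a trivial case: if it fails, then $F$ is conjugate to $\sigma\times\mathrm{id}$ by a fiber preserving homeomorphism \cite[Theorem A and the remark after it]{KP}.

The \emph{empirical measures} of a point $z$ are $e_N(z)=\frac1N\sum_{n<N}\delta_{F^nz}$, and $z$ is \emph{generic} for $\mu$ if $e_N(z)\to\mu$ weakly.

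A \emph{wall} is the graph of a Lipschitz function $\psi:\Omega\to[0,1]$ with $f_\omega(\psi(\omega))=\psi(\sigma\omega)$. If $f_\omega$ does not depend on the past, we require the same of $\psi$. The constants $0$ and $1$ are walls. There are finitely many walls and they are strictly ordered (Lemma \ref{l:walls}). A \emph{strip} is the open region between two consecutive walls. We write $\mu_-$ and $\mu_+$ for the lifts of $\PP$ to its lower and upper wall. A strip is \emph{crossing} if, for every $\eta>0$, it contains an orbit segment going from the $\eta$-neighborhood of the lower wall to that of the upper wall, and another one going in the opposite direction.

We attach an index to each side of a strip $S$. After an affine change of coordinate in each fiber, $S=\Omega\times(0,1)$. Consider the wall $y=0$. A \emph{coboundary} is a function $\chi\circ\sigma-\chi$, where $\chi$ is H\"older and normalized to have mean zero.

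If $\log f_\omega'(0)$ is not a coboundary, put $u=-\log y$ and $k=1$. Otherwise, the successive changes of coordinate $e^{-\chi(\omega)}y$, $y-\chi(\omega)y^2$, $y-\chi(\omega)y^3,\dots$ remove the Taylor coefficients of $f_\omega(y)-y$ for as long as the leading one is a coboundary (compare \cite{NP}). This process stops, since otherwise all return maps $f^{(n)}_p$ would have the Taylor series of the identity, contrary to (A1) and (A3). In the final coordinate, $f_\omega(y)=y+a(\omega)y^{k+1}+\cdots$ where $a$ is not a coboundary, and we put $u=y^{-k}$. In both cases, near the wall,
\begin{equation}\label{e:u}
u\circ F=u+\sum_{j=0}^{k}b_j(\omega)\,u^{-j/k}+O(u^{-1-1/k}),
\end{equation}
where the $b_j$ are H\"older and $b_0$ is not a coboundary.

Put $\bar b_j=\int b_j\,d\PP$. If $\bar b_j\neq0$ for some $j<k$, the \emph{index} is $-\infty$ or $+\infty$ according as the first such $\bar b_j$ is positive or negative. Otherwise the index is
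\begin{equation}\label{e:index}
\frac12-\frac{\bar b_k}{\varsigma^2},\qquad\text{where }\ \varsigma^2=\sum_{n\in\mathbb Z}\int b_0\cdot b_0\circ\sigma^n\,d\PP>0 .
\end{equation}
We denote this index by $\alpha_-$, and define $\alpha_+$ at the upper wall by using $1-y$ in place of $y$. For example, $\alpha_-=\frac12$ whenever $\log f'_\omega(0)$ has mean zero and is not a coboundary.

\begin{definition}
A strip is \emph{intermittent of index $\alpha$} if it is crossing and $\alpha_-=\alpha_+=\alpha\in[0,1]$.
\end{definition}

For $\alpha\in[0,1]$ and $\beta\in(0,1)$, let $Z_{\alpha,\beta}$ be Lamperti's random variable \cite{La58}. It takes values in $[0,1]$, has mean $\beta$, and is characterized by
\begin{equation}\label{e:Z}
\Eb\left[\frac1{t_+Z_{\alpha,\beta}+t_-(1-Z_{\alpha,\beta})}\right]=\frac{\beta t_+^{\alpha-1}+(1-\beta)t_-^{\alpha-1}}{\beta t_+^{\alpha}+(1-\beta)t_-^{\alpha}}\qquad(t_\pm>0).
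\end{equation}
It is a Bernoulli variable for $\alpha=0$ and is constant for $\alpha=1$. For $0<\alpha<1$ it has the generalized arcsine density
\[
\frac{b\sin\pi\alpha}{\pi}\,\frac{x^{\alpha-1}(1-x)^{\alpha-1}}{b^2x^{2\alpha}+2bx^\alpha(1-x)^\alpha\cos\pi\alpha+(1-x)^{2\alpha}},\qquad b=\frac{1-\beta}\beta .
\]

\begin{theorem}\label{t:main}
Assume \textup{(A1)--(A3)}. There are finitely many ergodic invariant probabilities $\mu_1,\dots,\mu_r$ with the following property. Let $m$ be admissible, let $\gamma:\Omega\to[0,1]$ be Lipschitz (for instance constant), and put $z=(\omega,\gamma(\omega))$. Then for $m$-almost every $\omega$:
\begin{itemize}
\item[(a)] if $z$ is not in an intermittent strip, then $z$ is generic for one of the $\mu_i$;
\item[(b)] if $z$ is in an intermittent strip, then the set of accumulation points of $e_N(z)$ is the whole segment $\{t\mu_++(1-t)\mu_-:0\le t\le1\}$.
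\end{itemize}
Moreover,
\begin{itemize}
\item[(c)] for each intermittent strip $S$ of index $\alpha$ there is $\beta\in(0,1)$ such that
\[
e_N(\Theta)\xrightarrow[N\to\infty]{\mathrm d}Z_{\alpha,\beta}\,\mu_++(1-Z_{\alpha,\beta})\,\mu_-
\]
for every random point $\Theta$ of $S$ whose future has a law absolutely continuous with respect to $\PP^+$.
\end{itemize}
\end{theorem}

In (c) the fiber coordinate of $\Theta$ is arbitrary. It may be deterministic, and it may depend on the future.

Conditions (A1) and (A2) also make sense when the fiber is the circle, and nothing new happens there.

\begin{theorem}\label{t:circle}
Let $F$ have circle fibers and satisfy \textup{(A1)} and \textup{(A2)}. Then at least one of the following holds.
\begin{itemize}
\item[(i)] There are finitely many ergodic probabilities such that, for every admissible $m$ and every $y$, the point $(\omega,y)$ is generic for one of them for $m$-almost every $\omega$.
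\item[(ii)] Cutting the fibers along a finite invariant Lipschitz multigraph turns an iterate of $F$ into finitely many interval skew products satisfying \textup{(A1)} and \textup{(A2)}.
\end{itemize}
\end{theorem}

\begin{corollary}\label{c:law}
Let $F$ have interval or circle fibers and satisfy \textup{(A1)} and \textup{(A2)}. For every admissible $m$ and every probability $m'$ on the fiber, $e_N$ converges in distribution under $m\times m'$. In particular, $\frac1N\sum_{n<N}F^n_*(m\times m')$ converges.
\end{corollary}

\begin{remark}
The symbolic setting covers three standard situations.
\begin{enumerate}
\item Finitely many analytic diffeomorphisms are chosen independently, or by an irreducible aperiodic Markov chain. Then $\theta$ can be taken arbitrarily small and (A2) is automatic.
\item $F(x,y)=(Tx,f_x(y))$ is smooth and analytic in $y$, $T$ is an expanding map of a closed connected manifold with $\|DT^{-1}\|\le\theta$, and $0<f_x'<\theta^{-1}$.
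\item The same, but $T$ is a transitive Anosov diffeomorphism with $\|DT|_{E^s}\|\le\theta$ and $\|DT^{-1}|_{E^u}\|\le\theta$, and $\theta<f_x'<\theta^{-1}$.
\end{enumerate}
In the last two cases, a Markov partition gives a Lipschitz coding in which the SRB measure is a Gibbs measure \cite{Bo} and the volume is admissible. The results are then statements about Lebesgue almost every point.
\end{remark}

\begin{remark}
The proof in \cite{NNTY} applies the theorem of Thaler and Zweim\"uller \cite{TZ}, which needs an ergodic infinite invariant measure and uniform control of its transfer operator. We have neither, since the dynamics away from the walls need not be ergodic in any sense. The new step is Proposition \ref{p:balance}: the order on the fibers forces the rates at which long excursions start towards the two walls to be proportional, up to a bounded coboundary. This is all that the arcsine law needs. Single excursions are studied by the Lyapunov function method of Lamperti \cite{La60} (see also \cite{AIM}), combined with Gordin's martingale decomposition \cite{Go}.
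\end{remark}

\subsection{Examples}

Suppose that the return map of one periodic point lies below the diagonal on $(0,1)$, and that of another lies above it. Then $\Omega\times(0,1)$ is a crossing strip. This applies to the first two examples.

\subsubsection{Chaotic driving}
For small $t>0$, consider on $(\mathbb R/\mathbb Z)\times[0,1]$ the map
\[
F(x,y)=\Big(3x,\ \frac{ye^{ta(x,y)}}{1-y+ye^{ta(x,y)}}\Big),\qquad a(x,y)=\cos2\pi x+y\sin2\pi x .
\]
The fixed points $x=0,\frac12$ give the crossing. At both walls the logarithm of the fiber derivative has mean zero, and it is nonzero at $x=0$. So both indices are $\frac12$, and the generalized arcsine law holds with respect to Lebesgue measure. The same reasoning applies to every analytic Gharaei--Homburg pair whose derivatives at the endpoints differ from $1$.

\subsubsection{All indices occur}
Fix $c\in\mathbb R$ and a small $t>0$, and choose with equal probabilities the polynomials
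\[
f_\pm(y)=y\pm t\,y^2(1-y)^2+c\,t^2y^3(1-y)^3(1-2y).
\]
With $u=1/y$ one finds $\bar b_0=0$, $\varsigma=t$ and $\bar b_1=(1-c)t^2$. By symmetry $\alpha_\pm=c-\frac12$. So typical time averages converge if and only if $c\notin[\frac12,\frac32]$. For $c\in[\frac12,\frac32]$, the fraction of time spent in $[\frac12,1]$ converges in distribution to $Z_{c-1/2,\,1/2}$ from every starting point in $(0,1)$.

\subsubsection{Smooth maps without a limit law}
Let $c:\mathbb R\to[1,2]$ be smooth, with $c=1$ on $(-\infty,0]$, $|c'|\le\frac12$, and $x^jc^{(j)}(x)$ bounded for each $j$. Choose the maps $x\mapsto x\pm c(x)$ with equal probabilities. Identify $\mathbb R$ with $(0,1)$ so that $x=-e^{1/y}$ near $y=0$ and $x=e^{1/(1-y)}$ near $y=1$. The two maps become $C^\infty$ diffeomorphisms of $[0,1]$.

Suppose that $c$ equals a constant $c_\infty$ near $+\infty$. Any diffusive scaling limit of the walk is a continuous martingale whose variance rate lies in $[1,4]$. It spends no time at $0$, so it is the oscillating Brownian motion of \cite{KW}, which is positive with probability $1/(1+c_\infty)$. Hence, for any initial law on $(0,1)$, the mean of $\int y\,de_N$ tends to $1/(1+c_\infty)$.

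For fixed $N$, this mean changes arbitrarily little if $c$ is modified far enough to the right. Let $c$ switch between the values $1$ and $2$ on intervals $[r_i,2r_i]$, with $r_i$ growing fast enough. Then the mean accumulates at both $\frac12$ and $\frac13$. Thus Corollary \ref{c:law} fails for $C^\infty$ maps.

\subsubsection{Problem}
Our proof uses the domination (A2) and the skew product structure in an essential way.

\begin{problem}
Does Corollary \ref{c:law} hold without (A2)? Does it hold for analytic partially hyperbolic diffeomorphisms with compact one-dimensional center leaves that are not skew products?
\end{problem}

\section{Gibbs measures and the chain of graphs}\label{s:graphs}

We recall some standard facts \cite{Bo,PP}. Let $g(a|\xi)$ be the continuous version of the conditional probability of $\omega_0=a$ given the past $\xi$. Let $\PP_\xi$ be the resulting law of the future, and put $P\phi(\xi)=\sum_ag(a|\xi)\phi(\xi a)$.
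\begin{itemize}
\item[(G1)] $g(a|\xi)\ge c>0$ whenever $a$ can follow $\xi$. If $\xi,\xi'$ share their last $j\ge1$ symbols, then $g(a|\xi)\le e^{C\rho^j}g(a|\xi')$, where $\rho<1$. On the set $\Omega^+_\xi$ of futures that can follow $\xi$, the density $d\PP_\xi/d\PP^+$ lies between two positive constants.
\item[(G2)] Every H\"older function of the past with mean zero equals $Y-PY$ for a H\"older function $Y$. In particular, the law of the past under $\PP$ is the only $P$-stationary law.
\item[(G3)] Every H\"older function $b$ on $\Omega$ can be written as $b=\bar b+d+\chi\circ\sigma-\chi$, where $\bar b=\int b\,d\PP$, the functions $d$ and $\chi$ are H\"older, $d=d(\xi\omega_0)$, and $\sum_ag(a|\xi)d(\xi a)=0$. The asymptotic variance of $b$ is $\int d^2d\PP$.
\end{itemize}
Fact (G3) follows from (G2) and Sinai's lemma, by which $b$ is cohomologous to a function of the past. Since the one-sided shift $\Omega^+$ is mixing, we also have:
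\begin{equation}\label{e:closed}
\text{a closed set $D\subset\Omega^+$ with $\sigma^{-1}D\subset D$ is empty or equal to $\Omega^+$.}
\end{equation}

\subsection{Heights}
If $\omega,\omega'$ have the same future, define the stable holonomy $H_{\omega,\omega'}=\lim_n(f^{(n)}_{\omega'})^{-1}\circ f^{(n)}_\omega$. It is the identity if $f_\omega$ does not depend on the past. Otherwise, consecutive terms differ by at most $C(\theta/\inf f')^n\dist(\omega,\omega')$. So the $H_{\omega,\omega'}$ form a continuous family of orientation preserving homeomorphisms, with
\begin{gather*}
|H_{\omega,\omega'}(y)-y|\le C\dist(\omega,\omega'),\qquad H_{\omega',\omega''}\circ H_{\omega,\omega'}=H_{\omega,\omega''},\\
f_{\omega'}\circ H_{\omega,\omega'}=H_{\sigma\omega,\sigma\omega'}\circ f_\omega .
\end{gather*}

For each symbol, fix a past that can precede it. Let $\omega^\circ$ be $\omega$ with its past replaced by the one fixed for $\omega_0$. The \emph{height} of $(\omega,y)$ is $\tilde y=H_{\omega,\omega^\circ}(y)$. In the coordinates $(\omega,\tilde y)$, the fiber maps are orientation preserving homeomorphisms $\tilde f_\zeta$ that depend only on the future.

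\begin{lemma}\label{l:sandwich}
Let $z,z',z''$ have the same future, and heights $\tilde y\le\tilde y'\le\tilde y''$. If $z$ and $z''$ are generic for $\mu$, then so is $z'$.
\end{lemma}

\begin{proof}
The order of the heights is preserved, and the three base orbits are asymptotic. So the averages along $z'$ converge to the right value for every continuous function that is nondecreasing in the height. Such functions span a dense subspace.
\end{proof}

\begin{lemma}\label{l:walls}
The height of a wall depends only on the future. There are finitely many walls, and they are strictly ordered. An invariant probability that projects to $\PP$ and is carried by the walls is a convex combination of the lifts of $\PP$ to the walls.
\end{lemma}

\begin{proof}
The first claim holds by definition if $f_\omega$ does not depend on the past. Otherwise $|H_{\omega,\omega'}(\psi(\omega))-\psi(\omega')|\le\lim_nC(\theta/\inf f')^n=0$.

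For two walls with heights $\tilde\psi_1,\tilde\psi_2$, apply \eqref{e:closed} to $\{\tilde\psi_1\le\tilde\psi_2\}$ and $\{\tilde\psi_1\ge\tilde\psi_2\}$. This shows that distinct walls are strictly ordered. They therefore give distinct fixed points of the map $f_p^{(n)}$ in (A3), which has finitely many fixed points by analyticity. The last claim follows from the ergodicity of $\PP$.
\end{proof}

\subsection{Graphs}
A \emph{graph} is a pair $\Gamma=(\xi,\gamma)$, where $\gamma:\Omega_\xi^+\to[0,1]$ is $M$-Lipschitz. We identify it with the set of points $((\xi,\zeta),\gamma(\zeta))$. The map $F$ sends the part of $\Gamma$ with $\omega_0=a$ onto $\Gamma a=(\xi a,\gamma_a)$, where $\gamma_a(\zeta)=f_{(\xi,a\zeta)}(\gamma(a\zeta))$. The Lipschitz constant of $\gamma_a$ is at most $\theta(C+M\sup f')$. By (A2) this is at most $M$ if $M$ is large, which we always assume.

The graphs form a compact metric space. Moving from $\Gamma$ to $\Gamma a$ with probability $g(a|\xi)$ defines a Feller chain $(\Gamma_n)$, whose law we denote by $\Pb_\Gamma$. The successive symbols form a future $\zeta$ with law $\PP_\xi$. Let $z_0$ be the point of $\Gamma_0$ over $\zeta$, and put $z_n=F^nz_0\in\Gamma_n$. By (G1), the base point of $z_0$ is almost surely generic for $\PP$.

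Let $\nu$ be an ergodic stationary measure of this chain. Under $\Pb_\nu$ the sequence $(z_n)$ is stationary and ergodic. So the law $\mu_\nu$ of $z_0$ is an ergodic $F$-invariant measure, and it projects to $\PP$ by (G2). We call $\nu$ \emph{attracting} if there is an open set $U_\nu$ of graphs such that
\[
\nu(U_\nu)>0\quad\text{and}\quad\inf_{\Gamma\in U_\nu}\Pb_\Gamma(z_0\text{ is generic for }\mu_\nu)>0 .
\]

\begin{lemma}\label{l:levy}
From any initial graph, almost surely every accumulation point of $\frac1N\sum_{n<N}\delta_{\Gamma_n}$ is stationary. If $\nu$ is attracting, then almost surely either $z_0$ is generic for $\mu_\nu$ or all these accumulation points vanish on $U_\nu$.
\end{lemma}

\begin{proof}
The first claim is Breiman's theorem for Feller chains on a compact space \cite{Br}. By L\'evy's zero-one law, $\Pb_{\Gamma_n}(z_0\text{ is generic for }\mu_\nu)\to0$ almost surely on the event that $z_0$ is not generic for $\mu_\nu$. On this event the open set $U_\nu$ is visited only finitely often.
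\end{proof}

\section{Physical measures}\label{s:physical}

In this section we show that time averages can diverge only because of the walls.

\begin{proposition}\label{p:physical}
There are finitely many ergodic invariant probabilities such that, from any initial graph, almost surely either $z_0$ is generic for one of them, or every accumulation point of $e_N(z_0)$ is carried by the walls.
\end{proposition}

\begin{proof}
Let $\nu$ be ergodic and stationary. Let $E_\zeta$ be the set of heights over $\zeta$ of the graphs in $\operatorname{supp}\nu$. It is compact. It is nonempty because every past occurs in $\operatorname{supp}\nu$, and it depends continuously on $\zeta$ in the Hausdorff metric. The support is stable under the transitions, so $\tilde f_\zeta(E_\zeta)\subset E_{\sigma\zeta}$. Applying \eqref{e:closed} to the sets $\{\#E_\zeta\le j\}$, we see that
\begin{equation}\label{e:card}
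j(\nu)=\#E_\zeta\in\mathbb N\cup\{\infty\}\quad\text{does not depend on }\zeta .
\end{equation}

Suppose that $j(\nu)\le2$. Then $\min E_\zeta$ and $\max E_\zeta$ are the heights of two continuous invariant sections. By ergodicity one of them, say $\psi$, carries $\mu_\nu$. It then contains every graph in $\operatorname{supp}\nu$, so $\psi$ is $M$-Lipschitz in the future. It is Lipschitz in the past because its height does not depend on the past. Thus $\psi$ is a wall.

Suppose that $j(\nu)\ge3$, and let $I_\zeta$ be the convex hull of $E_\zeta$. Take a countable dense subset of $\operatorname{supp}\nu$ made of graphs from which $z_0$ is almost surely generic for $\mu_\nu$. By (G1) and Lemma \ref{l:sandwich}, for $\PP^+$-almost every $\zeta$, every point with future $\zeta$ and height in the interior of $I_\zeta$ is generic for $\mu_\nu$. Some graph in $\operatorname{supp}\nu$ has its height in the interior of $I_\zeta$ for some $\zeta$. This remains true for all nearby graphs and all futures in a cylinder. Hence $\nu$ is attracting.

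If $j(\nu),j(\nu')\ge3$ and $\mu_\nu\ne\mu_{\nu'}$, then the corresponding intervals $I_\zeta,I'_\zeta$ have disjoint interiors for almost every $\zeta$, and so for every $\zeta$ by continuity. Take for $\zeta$ the future of the periodic point in (A3). Each of these nondegenerate intervals is mapped into itself by the return map, so it contains a fixed point. Each fixed point belongs to at most two of them. Hence there are only finitely many measures $\mu_\nu$ with $j(\nu)\ge3$, even when $M$ is allowed to vary. These are the measures in the statement.

The union $U$ of the sets $U_\nu$ with $j(\nu)\ge3$ is a union of countably many of them. Consider the event that $z_0$ is generic for none of our measures. By Lemma \ref{l:levy}, almost surely on this event, every accumulation point of $\frac1N\sum_{n<N}\delta_{\Gamma_n}$ is stationary and vanishes on $U$. Almost all of its ergodic components then have $j\le2$, so it is carried by graphs contained in walls. Since $z_n\in\Gamma_n$, the distance from $z_n$ to the walls tends to zero in Ces\`aro mean.
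\end{proof}

\section{Excursions towards a wall}\label{s:exc}

Fix a strip $S$. Normalize both the fiber coordinate and the height affinely, so that $S=\Omega\times(0,1)$. Condition (A1) persists, and the graphs in $S$ are still uniformly Lipschitz.

Fix a graph $\Gamma=(\xi,\gamma)$ contained in $S$. The graphs that can be reached from it are the $\Gamma w$, where $w$ is a finite word that can follow $\xi$. We regard the chain as a chain $(W_n)$ on this countable set of words. We write $P$ for its transition operator, and $\Pb_w$ for its law when $W_0=w$, in which case $z_0\in\Gamma w$. Constants may depend on $\Gamma$, but never on $w$.

\subsection{An adapted coordinate}
At a wall of finite index, multiply $u$ by a constant so that $\varsigma=1$. This does not change \eqref{e:index}. At either wall, decompose $b_j=\bar b_j+d_j+\chi_j\circ\sigma-\chi_j$ by (G3), and put $v_\pm=u-\sum_j\chi_j(\omega)u^{-j/k}$. A bounded change of $u$ changes $u^{-j/k}$ by $O(u^{-1-1/k})$. So \eqref{e:u} gives
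\begin{equation}\label{e:v}
v_\pm\circ F=v_\pm+\sum_{j=0}^k(\bar b_j+d_j)\,v_\pm^{-j/k}+O(v_\pm^{-1-1/k}).
\end{equation}

Define $v$ on $S$ to be $v_+$ near the upper wall, $-v_-$ near the lower wall, and $0$ elsewhere. Then $v\circ F-v$ is bounded, and $v\to\pm\infty$ exactly when the upper or lower wall is approached. Let $X(w)$ be the value of $v$ at an arbitrarily chosen point of $\Gamma w$, and put $X_n=X(W_n)$. Let $\epsilon=1/(2k)$, where $k$ is the larger of the integers attached to the two walls.

The fiber maps depend on the future, so $v(z_n)$ is not a function of $W_n$. The next lemma shows that the difference is smaller than the critical drift, which has order $1/v$.

\begin{lemma}\label{l:osc}
For every $z\in\Gamma w$ we have $|v(z)-X(w)|\le C(1+|X(w)|)^{-1-\epsilon}$.
\end{lemma}

\begin{proof}
Let $w$ have length $n$ and let $z,z'\in\Gamma w$. For $0\le i\le n$, let $y_i,y_i'$ be the fiber coordinates of $F^{i-n}z$ and $F^{i-n}z'$. These two points lie on one graph, and their base points are at distance at most $\theta^{n-i}$. Hence $|y_i-y_i'|\le C\theta^{n-i}$. The functions $\log\gamma$ and $(\omega,y)\mapsto\log(f_\omega(y)/y)$ are Lipschitz. Summing the increments of $\log y_i-\log y'_i$ gives
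\begin{equation}\label{e:log}
|\log y_i-\log y_i'|\le C\theta^{n-i}.
\end{equation}

By symmetry, it suffices to prove $|v(z)-v(z')|\le Ct^{-1-\epsilon}$ when $t=-v(z)$ is large. Put $r=\lceil t^\epsilon\rceil$. Since $t\le C(n+1)$, we have $r\le n$. Along $F^{-r}z,\dots,z$, the value of $v_-$ stays in $[t/2,2t]$.

Up to a constant factor, $u$ is either $-\log y$ or $(y\,c(\omega,y))^{-k}$ with $c$ positive and H\"older. So \eqref{e:log} shows that the values of $v_-$ at $F^{-r}z$ and $F^{-r}z'$ differ by at most $Ct\rho_1^r\le t^{-2}$, for some $\rho_1<1$.

During the remaining $r$ steps, each $d_j$ takes the same values on the two orbits, because it depends only on the coordinates $\le0$. By \eqref{e:v}, as long as the difference is at most $1$, each step increases it by at most $Ct^{-1-2\epsilon}$. After $r$ steps it is at most $Ct^{-1-\epsilon}$.
\end{proof}

In particular, $|X_{n+1}-X_n|\le J$ for a constant $J$. In the rest of this section we state the results for the upper wall and write $\alpha=\alpha_+$. They hold for the lower wall with $-X$ in place of $X$.

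Apply \eqref{e:v} at a point of $\Gamma w$ with $\omega_0=a$, and use Lemma \ref{l:osc}. For large $x=X(w)$ we get
\begin{equation}\label{e:step}
X(wa)-X(w)=\sum_{j=0}^k\big(\bar b_j+d_j(\xi wa)\big)x^{-j/k}+O(x^{-1-\epsilon}).
\end{equation}
For finite $\alpha$, let $\mathcal A\Phi=\frac12\Phi''+\frac{1-2\alpha}{2x}\Phi'$. This is the generator of the Bessel process of dimension $2-2\alpha$.

\begin{lemma}\label{l:drift}
Let $\alpha$ be finite. There is a bounded function $Y$ on words with the following property. If $\Phi\in C^3[1,\infty)$ satisfies $|\Phi^{(j)}(x)|\le x^{p-j}$ for $j=1,2,3$, then $\widehat\Phi=\Phi(X)+\frac12Y\Phi''(X)$ satisfies
\[
P\widehat\Phi-\widehat\Phi=\mathcal A\Phi(X)+O(X^{p-2-\epsilon})\qquad\text{for large }X .
\]
The estimate is uniform in $\Phi$, and it uses the bounds on $\Phi^{(j)}$ only on $[X-J,X+J]$.
\end{lemma}

\begin{proof}
By (G2), write $\sum_ag(a|\cdot)d_0(\cdot\,a)^2=1+Y-PY$, and put $Y(w)=Y(\xi w)$. Let $\Delta=X_1-X_0$. By \eqref{e:step} and \eqref{e:index},
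\[
\Eb_w\Delta=\frac{1-2\alpha}{2x}+O(x^{-1-\epsilon}),\qquad\Eb_w\Delta^2=1+(Y-PY)(w)+O(x^{-\epsilon}).
\]
By Taylor's formula, the mean increment of $\Phi(X)$ is $\mathcal A\Phi+\frac12(Y-PY)\Phi''+O(x^{p-2-\epsilon})$. The mean increment of $\frac12Y\Phi''(X)$ is $\frac12(PY-Y)\Phi''+O(x^{p-3})$.
\end{proof}

Let $\alpha\ne0$, and let $p$ be a real number strictly between $0$ and $2\alpha$. Then there is a function $U_p$ on words such that, as $X\to\infty$,
\begin{equation}\label{e:power}
U_p\sim X^p\quad\text{and}\quad PU_p-U_p\le-cX^{p-2}.
\end{equation}
For finite $\alpha$ this follows from Lemma \ref{l:drift}, since $\mathcal Ax^p=\frac12p(p-2\alpha)x^{p-2}$. For $\alpha=\pm\infty$, take $U_p=X^p$. Its mean increment is $(p\,x\,\Eb_w\Delta+O(1))x^{p-2}$, and $x\,\Eb_w\Delta\to\mp\infty$ by \eqref{e:step}.

\subsection{Return times to the core}
The \emph{core} is $\core=\{w:|X(w)|\le R\}$. Here $R>J+1$ is large, and it may depend on exponents $p,q$ fixed beforehand. We take $R$ so large that $\core$ contains the empty word, and that all heights of $\Gamma w$ are $>\frac12$ if $X(w)>R$ and $<\frac12$ if $X(w)<-R$.

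An \emph{excursion} is a maximal interval of time spent outside $\core$. It is \emph{upper} or \emph{lower} according to the sign of $X$, which cannot change during it. Put $\tau=\inf\{n\ge0:W_n\in\core\}$ and $\tau_L=\inf\{n\ge0:X_n\ge L\}$.

\begin{lemma}\label{l:access}
Let $S$ be crossing. For every $R'$ there is $N_0$ with the following property. For every $w\in\core$, every symbol $a$ and either sign, $w$ has a continuation $ww'$ by at most $N_0$ symbols that ends with $a$ and satisfies $\pm X(ww')>R'$.
\end{lemma}

\begin{proof}
Let $n_0$ be such that any two symbols can be joined by a word of length $n_0$. All continuations of core words by $n_0$ symbols have their heights above some $\eta_0>0$.

Given $\eta<\eta_0$, take an orbit segment going from a height below $\eta$ to a height above $1-\eta$. Let $n$ be its length and $\zeta$ its initial future. Continue $w$ by $n_0$ symbols so that $\zeta$ can follow, and then by $\zeta_0\cdots\zeta_{n-1}$. By monotonicity the resulting graph has a point of height above $1-\eta$. By Lemma \ref{l:osc}, its $X$ exceeds $R'+J(n_0+1)$ if $\eta$ is small. Finally append $n_0+1$ symbols ending with $a$. The other sign is symmetric.
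\end{proof}

By (G1), the chain follows such a continuation with probability bounded below.

\begin{lemma}\label{l:tail}
\textup{(i)} If $\alpha<0$, then almost surely $\limsup X_n=\infty$ implies $X_n\to\infty$.

\textup{(ii)} If $0<q<\alpha$, then $\Pb_w(\tau>t)\le Ct^{-q}$ whenever $R<X(w)\le R+J$.
\end{lemma}

\begin{proof}
(i) Take $p\in(2\alpha,0)$ in \eqref{e:power}. By optional stopping, the probability of ever going from $X=x$ to $\{X\le R'\}$, where $R'\ge R$, is at most $C(x/R')^p$. This tends to $0$ as $x\to\infty$.

(ii) Take $p\in(2q,2\alpha)$. Optional stopping gives $\Pb_w(\tau_L<\tau)\le CL^{-p}$. Next apply \eqref{e:power} with an exponent $p'\in(0,\min\{2,2\alpha\})$. It shows that $\tau\wedge\tau_L$ has mean at most $CL^{p'}/L^{p'-2}=CL^2$ from every word with $R<X<L$. By the Markov property, $\Pb_w(\tau\wedge\tau_L>t)\le2e^{-ct/L^2}$. Choose $L=t^{q/p}$.
\end{proof}

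Now let $\alpha\in[0,1]$. With $K_\nu$ the modified Bessel function of the second kind, define
\[
s(x)=\int_1^xt^{2\alpha-1}dt,\qquad\ell(\lambda)=\frac{\kappa K_{1-\alpha}(\kappa)}{K_\alpha(\kappa)},\qquad\kappa=\sqrt{2\lambda},\quad0<\lambda\le\tfrac12 .
\]
As $\lambda\to0$, $\ell(\lambda)$ is asymptotic to a constant times $1/\log(1/\lambda)$, $\lambda^\alpha$ or $\lambda\log(1/\lambda)$, according as $\alpha=0$, $0<\alpha<1$ or $\alpha=1$. In all cases
\begin{equation}\label{e:ell}
\ell(\lambda)\to0,\qquad\lambda=o(\ell(\lambda)),\qquad\ell(t\lambda)/\ell(\lambda)\to t^\alpha .
\end{equation}
Put $k_\lambda(w)=1-\Eb_w(1+\lambda)^{-\tau}$.

\begin{lemma}\label{l:laplace}
Let $\alpha\in[0,1]$.
\begin{itemize}
\item[(i)] If $X(w)>R$, then $\tau<\infty$ $\Pb_w$-almost surely, and $k_\lambda(w)\le C\ell(\lambda)X(w)^2$.
\item[(ii)] As $\lambda\to0$, $k_\lambda/\ell(\lambda)$ converges to a function $V$, uniformly on each set $\{R<X\le R'\}$. Moreover $V\to\infty$ as $X\to\infty$.
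\item[(iii)] If $S$ is crossing, there are $N_0$ and $c>0$ such that, from any core word and for any $t\ge2$, an upper excursion longer than $t$ starts within $N_0$ steps with probability at least $c/s(\sqrt t)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $x=X(w)>R$. The function $s_\epsilon(x)=\int_1^xt^{2\alpha-1-\epsilon}dt$ is $o(s(x))$ and satisfies $\mathcal As_\epsilon=-\frac\epsilon2x^{2\alpha-2-\epsilon}$. Lemma \ref{l:drift} with $p=2\alpha-\epsilon$ gives, for large $R$,
\begin{equation}\label{e:green}
\Eb_w\sum_{n<\tau}X_n^{2\alpha-2-\epsilon}\le Cs_\epsilon(x).
\end{equation}
In particular $\Eb_w(\tau\wedge\tau_L)\le C_L$.

Next apply Lemma \ref{l:drift} to $s$, for which $\mathcal As=0$, and sum the errors by \eqref{e:green}. Uniformly for $R<x\le L$ we obtain
\begin{equation}\label{e:exit}
s(L)\,\Pb_w(\tau_L<\tau)=(1+o(1))\big(s(x)+O(s_\epsilon(x))\big)\qquad(L\to\infty).
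\end{equation}
Since $s(L)\to\infty$, $\tau$ is almost surely finite.

Let $\Phi(x)=x^\alpha K_\alpha(\kappa x)/(\kappa K_{1-\alpha}(\kappa))$ and $G(t)=t^{1-\alpha}K_{1-\alpha}(t)$. Then
\[
\mathcal A\Phi=\lambda\Phi,\qquad\Phi(1)=\frac1{\ell(\lambda)},\qquad\Phi'(x)=-x^{2\alpha-1}\frac{G(\kappa x)}{G(\kappa)} .
\]
The function $G$ is positive, decreasing, slowly varying at $0$ and exponentially small at infinity. From $G'=-t^{1-\alpha}K_\alpha$ and Bessel's equation, the functions $tG'$, $t^2G''$, $t^2G$ and $t^3G'$ are bounded on $(0,\infty)$. Also $G(\kappa)\ge G(1)$. So, uniformly in $\lambda$ and $x\ge1$,
\[
|\Phi^{(j)}(x)|\le Cx^{2\alpha-j}\quad(j=1,2,3),\qquad\lambda|\Phi''(x)|\le Cx^{2\alpha-4}.
\]

By Lemma \ref{l:drift}, $P\widehat\Phi=(1+\lambda)\widehat\Phi+O(X^{2\alpha-2-\epsilon})$. For fixed $\lambda$ the function $\widehat\Phi$ is bounded, so optional stopping and \eqref{e:green} give
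\[
\Eb_w\big[(1+\lambda)^{-\tau}\widehat\Phi(W_\tau)\big]=\Phi(x)+O(s_\epsilon(x)).
\]
Since $\widehat\Phi(W_\tau)=\Phi(1)+O(1)$, this means that, uniformly in $\lambda$,
\begin{equation}\label{e:k}
\frac{k_\lambda(w)}{\ell(\lambda)}=\int_1^xt^{2\alpha-1}\frac{G(\kappa t)}{G(\kappa)}\,dt+O(s_\epsilon(x)).
\end{equation}
The integral is at most $s(x)\le x^2$, which proves (i).

As $\lambda\to0$, the integral tends to $s(x)$ locally uniformly. For $x\le R'<L$, the strong Markov property gives
\[
k_\lambda(w)=\Eb_w\big[k_\lambda(W_{\tau_L});\tau_L<\tau\big]+O(C_L\lambda).
\]
Apply \eqref{e:k} at $W_{\tau_L}$, and use \eqref{e:ell} and \eqref{e:exit}. We get
\[
\lim_{L\to\infty}\ \limsup_{\lambda\to0}\ \sup_{R<X(w)\le R'}\left|\frac{k_\lambda(w)}{\ell(\lambda)}-s(L)\,\Pb_w(\tau_L<\tau)\right|=0 .
\]
So $k_\lambda/\ell(\lambda)$ is uniformly Cauchy on this set. By \eqref{e:k}, its limit is $V=s(X)+O(s_\epsilon(X))$. This proves (ii).

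For (iii), use Lemma \ref{l:access} to reach, with probability bounded below, a word at which the last factor in \eqref{e:exit} is at least $1$. From there the chain reaches a large level $L$ before the core with probability at least $c/s(L)$. Lemma \ref{l:drift}, applied to $(x-L)^2$ with $p=2$, shows that it then leaves $[L/2,2L]$ within $t$ steps with probability at most $Ct/L^2$. Take $L=C_1\sqrt t$ with $C_1$ large.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

We keep the notation of Section \ref{s:exc}. If $\alpha_\pm\ge0$, then the chain started in $\core$ returns to it infinitely often, by Lemmas \ref{l:tail}(ii) and \ref{l:laplace}(i). We denote the times of its visits by $0=T_0<T_1<\cdots$.

\subsection{Strips that are not intermittent}

\begin{proposition}\label{p:onewall}
If $S$ is not intermittent, then $\Pb_\Gamma$-almost surely one of the two walls has measure zero for all accumulation points of $e_N(z_0)$.
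\end{proposition}

\begin{proof}
If $S$ is not crossing, no orbit accumulates on both walls. If an index is negative, the same holds almost surely by Lemma \ref{l:tail}(i). So let $S$ be crossing and $\alpha_\pm\ge0$. Up to symmetry, either $\alpha_+>1$ or $\alpha_-<\alpha_+\le1$.

Let $D_j$ be the length of the upper excursion that follows $T_j$, with $D_j=0$ if there is none. For a fixed $q\in(0,\alpha_+)$, Lemma \ref{l:tail}(ii) bounds the conditional probability of $\{D_j>t\}$, given the path up to $T_j$, by $Ct^{-q}$.

Suppose that $\alpha_+>1$, and take $q>1$. The strong law for martingale differences with a bounded moment of order greater than $1$ gives
\[
\limsup_n\frac1n\sum_{j<n}D_j1_{\{D_j>t\}}\le Ct^{1-q}\quad\text{almost surely.}
\]
A time with $X_n>R+Jt$ belongs to an upper excursion longer than $t$, and at most $N$ excursions start before time $N$. So the set of such times has upper density at most $Ct^{1-q}$. Hence no accumulation point charges the upper wall.

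Suppose that $\alpha_-<\alpha_+\le1$, and take $\alpha_-<q_1<q_2<q<\alpha_+$. Then $\sum_j\Eb(D_j/j^{1/q_1})^{q_2}<\infty$. Since $q_2<1$, the series $\sum_jD_j/j^{1/q_1}$ converges almost surely. By Kronecker's lemma, $\sum_{j\le n}D_j=o(n^{1/q_1})$.

On the other hand, Lemma \ref{l:laplace}(iii) at the lower wall gives
\[
\Pb_\Gamma(T_n\le t)\le\Big(1-\frac c{t^{\alpha_-}\log t}\Big)^{\lfloor n/N_0\rfloor}.
\]
This is summable for $t=n^{1/q_1}$. Therefore $T_n^{-1}\sum_{j\le n}D_j\to0$ almost surely, and the upper excursions occupy a set of times of density zero.
\end{proof}

\subsection{Balance between the two walls}
From now on $S$ is intermittent of index $\alpha$. Lemma \ref{l:laplace} holds on both sides with the same function $\ell=\ell(\lambda)$, and it defines $V$ on the complement of $\core$. Let $Q$ be the transition operator of the chain $(W_{T_j})$ on $\core$. Define two bounded functions on $\core$ by
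\[
\varphi_\pm(w)=\Eb_w\big[V(W_1);\ \pm X_1>R\big].
\]
They measure the rates at which long excursions start towards the two walls.

\begin{proposition}\label{p:balance}
There are $\beta\in(0,1)$ and a bounded function $h$ on $\core$ such that
\[
(1-\beta)\varphi_+-\beta\varphi_-=h-Qh .
\]
\end{proposition}

To prove and to use this, we kill the chain slowly. Fix $t_\pm>0$. At each time $n\ge0$, the chain survives with probability $(1+\lambda t_+)^{-1}$ if $X_n>0$, and $(1+\lambda t_-)^{-1}$ if $X_n\le0$. Let $Q_\lambda\le Q$ be the operator of returning to $\core$ alive. Let $\eta_+(w)$ and $\eta_-(w)$ be the probabilities of being killed before this return, at a word with $X>0$ and $X\le0$ respectively. By Lemma \ref{l:laplace}(ii) and \eqref{e:ell}, uniformly on $\core$,
\begin{equation}\label{e:eta}
Q_\lambda1=1-\eta_+-\eta_-,\qquad\eta_\pm=\ell\cdot\big(t_\pm^\alpha\varphi_\pm+o(1)\big)\qquad(\lambda\to0).
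\end{equation}

By Lemma \ref{l:access}, within $N_0$ steps and with probability bounded below, the chain reaches a word on a prescribed side at which $V\ge1$. From there it is killed before returning with probability at least $c\ell$. So $\sum_{j<N_0}Q_\lambda^j\eta_\pm\ge c\ell$ for small $\lambda$, and hence
\begin{equation}\label{e:positive}
Q_\lambda^{N_0}1\le1-c\ell,\qquad\sum_{j<N_0}Q^j\varphi_\pm\ge c .
\end{equation}

Now take $t_\pm=1$, so that the killing time $N^\dagger$ is geometric and independent of the chain. For every word $w$ put
\[
p_\lambda(w)=\Pb_w\big(\text{the height of $z_{N^\dagger}$ exceeds }\tfrac12\big).
\]
The next lemma is the step where the order on the fibers is decisive.

\begin{lemma}\label{l:coupling}
The oscillation $D=\sup_\core p_\lambda-\inf_\core p_\lambda$ is at most $C\ell(\lambda)$.
\end{lemma}

\begin{proof}
For any word $w$, the value $p_\lambda(w)$ is within $k_\lambda(w)$ of the interval $[\inf_\core p_\lambda,\sup_\core p_\lambda]$. By Lemma \ref{l:laplace}(i), for all $w,w'$,
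\begin{equation}\label{e:rough}
p_\lambda(w)-p_\lambda(w')\le D+C\ell\cdot\big(X(w)^2+X(w')^2\big).
\end{equation}

Call a pair $(w,w')$ \emph{ordered} if the two words end with the same symbol, $X(w)<-R$, $X(w')>R$, and $|X(w)|,|X(w')|\le R+JN_0$. Run two chains from an ordered pair, with the same killing time. Couple their successive symbols maximally until the first step $\varkappa$ at which they differ, and let them be independent afterwards. By (G1),
\[
\Pb(\varkappa=\infty)\ge\prod_{j\ge1}e^{-C\rho^j}=:\delta>0,\qquad\Pb(\varkappa=n)\le C\rho^n .
\]

On $\{\varkappa=\infty\}$ the two initial points have the same future, and the first has the smaller height. The same order then holds at time $N^\dagger$. So this event makes a nonpositive contribution to $p_\lambda(w)-p_\lambda(w')$. On $\{\varkappa=n\}$, use the Markov property at time $n$, the bound $\Pb(N^\dagger<n)\le n\lambda\le Cn\ell$, and \eqref{e:rough}. For ordered pairs this gives
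\begin{equation}\label{e:ordered}
p_\lambda(w)-p_\lambda(w')\le\sum_{n\ge1}\Pb(\varkappa=n)\,(D+C\ell n^2)\le(1-\delta)D+C\ell .
\end{equation}

Finally let $w,w'\in\core$. By Lemma \ref{l:access} there are $n,n'\le N_0$ such that, for independent chains started at $w$ and $w'$, the pair $(W_n,W'_{n'})$ is ordered with probability at least a constant $\delta'>0$. By \eqref{e:rough} and \eqref{e:ordered},
\[
p_\lambda(w)-p_\lambda(w')\le\Eb\big[p_\lambda(W_n)-p_\lambda(W'_{n'})\big]+2N_0\lambda\le(1-\delta\delta')D+C\ell .
\]
Taking the supremum gives $\delta\delta'D\le C\ell$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:balance}]
On $\core$ write $p_\lambda=\beta_\lambda+\ell h_\lambda$, where $\beta_\lambda=\inf_\core p_\lambda$. By Lemma \ref{l:coupling}, the functions $h_\lambda$ are uniformly bounded. Outside the core, the sign of $X$ decides whether the height exceeds $\frac12$. Hence $p_\lambda=Q_\lambda p_\lambda+\eta_++O(\lambda)$ on $\core$. By \eqref{e:eta} and \eqref{e:ell}, this gives
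\[
h_\lambda-Qh_\lambda=(1-\beta_\lambda)\varphi_+-\beta_\lambda\varphi_-+o(1).
\]

Since $\core$ is countable, $\beta_\lambda\to\beta\in[0,1]$ and $h_\lambda\to h$ pointwise along some sequence $\lambda\to0$. The identity follows by dominated convergence. If $\beta=0$, then $\sum_{j<n}Q^j\varphi_+=h-Q^nh$ is bounded in $n$, contrary to \eqref{e:positive}. In the same way $\beta\ne1$.
\end{proof}

\subsection{Occupation times}
Put $A_N=\#\{n<N:X_n>0\}$.

\begin{proposition}\label{p:occupation}
For every word $w$, the following hold under $\Pb_w$.
\begin{itemize}
\item[(i)] $A_N/N$ converges in distribution to $Z_{\alpha,\beta}$.
\item[(ii)] Almost surely, $(z_n)$ visits each compact subset of $S$ with density zero.
\item[(iii)] Almost surely, $\liminf A_N/N=0$ and $\limsup A_N/N=1$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $\tau<\infty$, we may assume that $w\in\core$.

(i) Let $t_\pm>0$ be arbitrary and put $\mathcal G=\sum_{j\ge0}Q_\lambda^j$. The probabilities of being killed on the two sides are $q_\pm=\mathcal G\eta_\pm$, and $q_++q_-=1$. By \eqref{e:positive}, $\mathcal G1\le C/\ell$. So \eqref{e:eta} and Proposition \ref{p:balance} give
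\[
(1-\beta)t_+^{-\alpha}q_+-\beta t_-^{-\alpha}q_-=\ell\,\mathcal G(h-Qh)+o(1).
\]
We have $\mathcal G(h-Q_\lambda h)=h$ and $|\mathcal G(Q-Q_\lambda)h|\le\|h\|_\infty\,\mathcal G(\eta_++\eta_-)=\|h\|_\infty$. The right-hand side therefore tends to zero, and
\[
q_+\to\frac{\beta t_+^\alpha}{\beta t_+^\alpha+(1-\beta)t_-^\alpha}\qquad(\lambda\to0).
\]

The mean numbers of visits to the two sides, up to and including the killing time, are $q_\pm(1+\lambda t_\pm)/(\lambda t_\pm)$. Adding them, we find that
\[
\lambda\sum_{n\ge0}\Eb_w\big[(1+\lambda t_+)^{-A_n}(1+\lambda t_-)^{-(n-A_n)}\big]=\frac{q_+}{t_+}+\frac{q_-}{t_-}+\lambda ,
\]
and this converges to the right-hand side of \eqref{e:Z}.

The linearly interpolated processes $r\mapsto A_{Nr}/N$ are $1$-Lipschitz, hence tight. Let $a(\cdot)$ be a subsequential limit. Taking $\lambda=1/N$ and $t_+=t_-+c$, we get for all $t_-,c>0$
\[
\int_0^\infty e^{-t_-r}\,\Eb e^{-ca(r)}\,dr=\int_0^\infty e^{-t_-r}\,\Eb e^{-crZ_{\alpha,\beta}}\,dr .
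\]
By uniqueness of Laplace transforms, first in $t_-$ and then in $c$, $a(1)$ has the law of $Z_{\alpha,\beta}$.

(ii) Take $t_\pm=1$, so that $\Eb_w(1+\lambda)^{-T_n}=Q_\lambda^n1(w)$. By \eqref{e:positive},
\[
\Pb_w(T_n\le Bn)\le\exp\big(\lambda Bn-c\ell(\lambda)\lfloor n/N_0\rfloor\big).
\]
For any $B$ this is summable in $n$ once $\lambda$ is small, by \eqref{e:ell}. So $T_n/n\to\infty$ almost surely. This holds for arbitrarily large $R$.

(iii) By symmetry it is enough to treat the upper limit. By L\'evy's zero-one law, it suffices to bound $\Pb_w(\limsup A_N/N\ge1-\eta)$ from below, uniformly in $w\in\core$, for each $\eta>0$. If $\alpha<1$, then (i) gives the lower bound $\Pb(Z_{\alpha,\beta}>1-\eta)>0$.

Let $\alpha=1$. The phenomenon here is the one found in \cite{ATZ} for barely infinite invariant measures. By \eqref{e:eta}, $\Eb_w(1+\lambda)^{-T_n}\ge(1-C\ell(\lambda))^n$, and this is bounded below for $\lambda=1/(n\log n)$. So there are $B$ and $c>0$ with $\Pb_w(T_n\le Bn\log n)\ge c$ for all large $n$. Apply the reverse Fatou lemma to the averages of the indicators of these events, with weights $1/(n\log n)$. It shows that $\sum_{n\ge1}1/T_n=\infty$ with probability at least $c$. On this event $\sum_{n\ge1}1/T_{nN_0}=\infty$ as well.

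Fix $B'\ge2$. By Lemma \ref{l:laplace}(iii), given the path up to $T_{nN_0}$, an upper excursion longer than $B'T_{nN_0}$ starts within the next $N_0$ steps with probability at least $c'/(B'T_{nN_0})$. This event is decided by time $T_{(n+1)N_0}$. By the conditional Borel--Cantelli lemma, it occurs infinitely often almost surely on the event that the series diverges. As $B'$ is arbitrary, $\limsup A_N/N=1$ with probability at least $c$.
\end{proof}

\subsection{The end of the proof of Theorem \ref{t:main}}
Let $\mu_1,\dots,\mu_r$ be the measures of Proposition \ref{p:physical}, together with the lifts of $\PP$ to the walls.

For (a) and (b), condition on the past. By admissibility and (G1), it is enough to consider the point $z_0$ for an arbitrary initial graph. A point on a wall is almost surely generic for the lift of $\PP$. The set of futures for which $z_0$ lies in a given strip $S$ is open, so it is a countable union of cylinders. An iterate of $F$ maps the part of the graph over such a cylinder onto a graph contained in $S$. We may thus assume that $\Gamma\subset S$.

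If $S$ is not intermittent, then Propositions \ref{p:physical} and \ref{p:onewall} and Lemma \ref{l:walls} give (a). If $S$ is intermittent, then Proposition \ref{p:occupation}(ii) and Lemma \ref{l:walls} show that
\[
e_N(z_0)-\tfrac{A_N}N\mu_+-\big(1-\tfrac{A_N}N\big)\mu_-\to0\quad\text{almost surely.}
\]
The increments of $A_N/N$ tend to zero, so (b) follows from Proposition \ref{p:occupation}(iii).

For (c), fix one graph $\Gamma\subset S$ and the corresponding $\beta$. For $0<\eta<1$, let $a_N^\eta(z)$ be the fraction of times $n<N$ at which the height of $F^nz$ exceeds $\eta$. Under any $\Pb_w$, Proposition \ref{p:occupation} gives
\begin{equation}\label{e:strong}
a_N^{1/2}(z_0)\xrightarrow{\ \mathrm d\ }Z_{\alpha,\beta},\qquad a_N^\eta(z_0)-a_N^{1/2}(z_0)\to0\quad\text{almost surely.}
\end{equation}
Conditioning on a cylinder amounts to replacing $w$ by a longer word, and the indicators of cylinders span a dense subspace of $L^1$. So \eqref{e:strong} holds for every random point of $\Gamma w$ whose future has an absolutely continuous law.

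By conditioning on a countable partition, we may assume that the future of $\Theta$ begins with a given symbol and that its height lies in a given compact interval $I\subset(0,1)$. By Lemma \ref{l:access}, there are words $w^-,w^+$ that can precede this symbol, such that the heights of $\Gamma w^-$ lie below $I$ and those of $\Gamma w^+$ lie above $I$. Let $z^\pm$ be the point of $\Gamma w^\pm$ with the same future as $\Theta$. Then
\[
a_N^\eta(z^-)\le a_N^\eta(\Theta)\le a_N^\eta(z^+),
\]
and the means of the two outer terms both tend to $\beta$. Put $a_N=a_N^{1/2}(z^-)$. It follows that $a_N^\eta(\Theta)-a_N\to0$ in probability for every $\eta$.

Every subsequence has a further subsequence along which this convergence is almost sure for all rational $\eta$. The base point of $\Theta$ is almost surely generic for $\PP$. So Lemma \ref{l:walls} gives $e_N(\Theta)-a_N\mu_+-(1-a_N)\mu_-\to0$ almost surely along that subsequence. Hence this difference tends to zero in probability, and (c) follows from \eqref{e:strong}. \qed

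\section{Circle fibers}

Heights, graphs, Lemma \ref{l:levy} and \eqref{e:card} carry over unchanged to circle fibers. In place of Lemma \ref{l:sandwich} we use, as in \cite{VY}, the invariance principle of Avila and Viana \cite[Theorem B and Proposition 5.1]{AV}. In our setting it reads as follows: \emph{if $\mu$ is an ergodic invariant probability that projects to $\PP$, and $\int\log f'_\omega(y)\,d\mu\ge0$, then the conditional law of the height given $\omega$ almost surely depends only on the future.}

\begin{proof}[Proof of Theorem \ref{t:circle}]
We first show that an ergodic stationary measure $\nu$ with $j(\nu)=\infty$ is attracting.

Suppose that $\int\log f'_\omega(y)\,d\mu_\nu<0$. Then $\mu_\nu$-almost every point has a neighborhood in its fiber whose iterates shrink to points, and which therefore consists of generic points. So there are a graph $\Gamma\in\operatorname{supp}\nu$, a number $\delta>0$ and a set of futures of positive measure, such that every point with one of these futures and with height $\delta$-close to that of $\Gamma$ is generic for $\mu_\nu$. By (G1), a small neighborhood of $\Gamma$ serves as $U_\nu$.

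Suppose that $\int\log f'_\omega(y)\,d\mu_\nu\ge0$. Let $\mu_\zeta$ be the conditional law of the height given the future. By (G1), its support is almost surely $E_\zeta$. By the invariance principle, $(\tilde f_\zeta)_*\mu_\zeta=\mu_{\sigma\zeta}$. The mass $\mu_\zeta(\{\tilde y\})$ is then an invariant function, so it is almost surely constant. It is zero because $E_\zeta$ is infinite.

The map $\tilde y\mapsto\mu_\zeta([0,\tilde y])$ therefore semiconjugates $F$ to an extension of $\sigma$ by rotations, and it sends $\mu_\nu$ to $\PP\times\mathrm{Leb}$. This product measure is ergodic, so by Furstenberg's argument \cite{Fu} it is the only invariant measure of the extension that projects to $\PP$. The semiconjugacy is one-to-one over $(\PP\times\mathrm{Leb})$-almost every point. Hence $\mu_\nu$ is the only $F$-invariant probability that projects to $\PP$. Every point over a $\PP$-generic $\omega$ is then generic for $\mu_\nu$, and $\nu$ is attracting.

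Assume that $j(\nu)=\infty$ for every ergodic stationary $\nu$. The set of stationary measures is compact. By the ergodic decomposition, it is covered by the open sets $\{\nu':\nu'(U_\nu)>0\}$. A finite subcover and Lemma \ref{l:levy} give alternative (i).

Assume instead that $j(\nu)<\infty$ for some $\nu$. Over each small cylinder, the set $E$ of points with height in $E_\zeta$ consists of $j(\nu)$ disjoint continuous sheets. So $F|_E$ is an extension of $\sigma$ by locally constant permutations. This is a subshift of finite type with dense periodic points, and hence a finite disjoint union of transitive subshifts.

The set $\widehat\Omega=\operatorname{supp}\mu_\nu$ is the union of the graphs in $\operatorname{supp}\nu$. By ergodicity it lies in one transitive component. It equals that component because it contains a local unstable set. Its sheets are Lipschitz in the future, since each of its points lies on an $M$-Lipschitz graph inside $\widehat\Omega$. They are Lipschitz in the past, since their heights do not depend on it.

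The set $\widehat\Omega$ cuts each fiber into arcs. Label each arc by its left endpoint and parametrize it affinely by $[0,1]$. This gives an interval skew product over $F|_{\widehat\Omega}$ that satisfies (A1). The parametrization changes the derivative of $f_\omega^{(n)}$ by a factor that is bounded above and below independently of $n$.

Code $\widehat\Omega$ by the sheet together with a block of future symbols, so that independence of the past is preserved. For a suitable large $n$, the $n$-th iterate splits $\widehat\Omega$ into mixing subshifts, and over each of them it satisfies (A2) with $\theta^n$ in place of $\theta$. The lift of $\PP$ with equal weights on the sheets restricts to a multiple of a Gibbs measure on each of them. This is alternative (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:law}]
By dominated convergence we may take $m'=\delta_y$.

For interval fibers, $e_N(\omega,\gamma(\omega))$ converges in distribution under $m$ for every Lipschitz $\gamma$. This follows from Theorem \ref{t:main}(a) and (c) if (A3) holds, and from the conjugacy with $\sigma\times\mathrm{id}$ if it does not.

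For circle fibers, only alternative (ii) needs an argument. Split $\Omega$ into countably many measurable pieces, on each of which $(\omega,y)$ either lies on one given sheet of $\widehat\Omega$, or lies in the open arc that begins at one given sheet. The pieces of the second kind can be taken to be cylinders. On each piece, the normalized restriction of $m$ lifts to an admissible measure, and the initial point lies on a Lipschitz section of one of the interval skew products. So the empirical measures of $F^n$ converge in distribution. Applying the continuous map $\mu\mapsto\frac1n\sum_{i<n}F^i_*\mu$ gives the same conclusion for $F$.
\end{proof}

\end{document}
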